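\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\title{Permanent leads in races of integers\\ with restricted prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $N(x;d,a)$ count the integers up to $x$ all of whose prime divisors are congruent to $a$ mod $d$. Moree proved four inequalities between these functions, with $d=3,4$, that are valid for every $x$. We show that
$$N(x;3,2)\ge N(x;4,3)\ge N(x;6,5)\ge N(x;4,1)\ge N(x;3,1)$$
for every $x$. More generally, for $d\in\{3,4,6\}$ and any $q\ge3$, the inequality $N(x;d,a)\ge N(x;q,b)$ holds for every $x$ once it holds for $x\le 11$. We determine the prime powers for which each non-residue class permanently leads each residue class. For arbitrary $d$ we prove that a lead among the primes up to $\exp(c\log^2d)$ forces a permanent lead among the integers. Finally, for a positive density of prime moduli, the integers composed of non-residues permanently lead those composed of residues.
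\end{abstract}

\section{Introduction}
Let $\pi(x;d,a)$ be the number of primes $p\le x$ with $p\equiv a\pmod d$. All residue classes in this paper are reduced. Chebyshev noticed that $\pi(x;4,3)$ tends to exceed $\pi(x;4,1)$, and Littlewood showed that the lead nevertheless changes hands infinitely often. Things are different for $N(x;d,a)$, the number of positive integers $n\le x$ composed only of primes $p\equiv a\pmod d$. Here the small primes have a lasting effect, and a lead can be permanent.

\begin{Thm}\label{old} {\rm (Moree \cite{Moree})}.
For every $x$, each of $N(x;3,2)$ and $N(x;4,3)$ is at least as large as each of $N(x;3,1)$ and $N(x;4,1)$.
\end{Thm}

We know of no later extension of this result; cf.\ the recent account in \cite{LM}. It leaves open the races between the two winners and between the two losers. The latter race is close: $N(x;4,1)/N(x;3,1)$ tends to $1.086\cdots$, and the corresponding prime race changes lead already at $x=79$. Our main result decides exactly when a class of density $1/2$ stays ahead of a class to an arbitrary modulus $q\ge3$.

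\begin{Thm}\label{main}
{\rm a)} For every $x$ we have
$$N(x;3,2)\ge N(x;4,3)\ge N(x;6,5)\ge N(x;4,1)\ge N(x;3,1)=N(x;6,1).$$
{\rm b)} Let $d\in\{3,4,6\}$ and $q\ge3$. Then $N(x;d,a)\ge N(x;q,b)$ holds for every $x$ if and only if it holds for $x\le11$. The number $11$ cannot be lowered.
\end{Thm}

Say that $d$ is {\it completely biased} if $N(x;d,n)\ge N(x;d,r)$ for every $x$, every non-square $n$ and every square $r$ mod $d$. By Theorem \ref{old}, $3$ and $4$ are completely biased.

\begin{Thm}\label{complete}
The moduli $3,4,5,6,8,12$ and $24$ are completely biased. A prime power $d\ge3$ is completely biased if and only if $d\in\{3,4,5,8\}$.
\end{Thm}

The expectation behind \cite{Moree} is that a sufficiently long lead among the primes gives a permanent lead among the integers. We prove this for every modulus, with no hypothesis on the zeros of $L$-functions.

\begin{Thm}\label{transfer}
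There is an effectively computable absolute constant $c$ with the following property. If $d\ge3$ and $\pi(x;d,a)\ge\pi(x;d,b)$ for all $x\le\exp(c\log^2d)$, then $N(x;d,a)\ge N(x;d,b)$ for every $x$.
\end{Thm}

For large $d$ this hypothesis is presumably seldom met, and we cannot prove that infinitely many moduli have two distinct classes one of which permanently leads the other. However, the race of $N(x;3,2)$ against $N(x;3,1)$ is also the race of all non-residues against all residues. In this form the inequality does extend to infinitely many moduli. For an odd prime $d$, let $N^-(x;d)$ and $N^+(x;d)$ count the $n\le x$ composed of primes $p$ with $(p/d)=-1$ and $(p/d)=1$, respectively.

\begin{Thm}\label{density}
The primes $d$ such that $N^-(x;d)\ge N^+(x;d)$ for every $x$ have a relative density $\varrho$, and $\varrho>0$.
\end{Thm}

Like \cite{Moree}, we start from the classical identity $f\log=f*\Lambda_f$. There the two contestants are estimated separately, whereas we work with two exact formulae for their difference (Section \ref{identities}). The first is used in Sections \ref{inherit} and \ref{varying}, which contain the proofs of Theorems \ref{transfer} and \ref{density}. The second handles races in which the primes change lead early (Section \ref{early}). Theorems \ref{main} and \ref{complete} are deduced in Section \ref{final}. Apart from the published results quoted, the only numerical input is an enumeration of integers up to $10^4$.

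\section{Notation}
Let $P$ be a set of primes, $S_P$ the set of positive integers composed of primes in $P$, and $N_P(x)$ the counting function of $S_P$. Put $L_P(s)=\sum_{n\in S_P}n^{-s}$. Let $\Lambda_P$ be the von Mangoldt function restricted to $S_P$, and let $\pi_P,\theta_P,\psi_P$ have their usual meaning with the primes restricted to $P$. The set of primes $p\equiv a\pmod d$ is denoted by $P_{d,a}$. Note that $\psi_{P_{d,a}}(x)$ differs from $\psi(x;d,a)$, in which the congruence is imposed on the prime power.

For a pair $(P,Q)$ of sets of primes we put
$$E=N_P-N_Q,\quad D=\pi_P-\pi_Q,\quad \Psi=\psi_P-\psi_Q,\quad \Delta(x)=\sum_{k\ge1}\frac{D(x^{1/k})}{k}.$$
We write $P\succeq Q$ if $E(x)\ge0$ for every $x$. If $D(x)\ge0$ for every $x$, then $P\succeq Q$, as one sees on replacing the $k$th prime of $Q$ by the $k$th prime of $P$ \cite[Lemma 11]{Moree}. The indicator function of an interval $I$ is $1_I$.

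\section{Effective estimates for primes}
We use the following published bounds. For $y>0$ we have \cite{RS}
\begin{equation}\label{RS}
\psi(y)\le1.04y,\qquad \psi(y)-\theta(y)\le1.43\sqrt y.
\end{equation}
The next three are from \cite[Theorems 1.1--1.3, 1.9 and Corollary 1.6]{BMOR}. For $d\le10^5$ and $1<y\le10^{10}$,
\begin{equation}\label{small}
\Big|\theta(y;d,a)-\frac y{\varphi(d)}\Big|\le2.072\sqrt y,\quad
\Big|\pi(y;d,a)-\frac{{\rm Li}(y)}{\varphi(d)}\Big|\le2.734\frac{\sqrt y}{\log y}.
\end{equation}
For $3\le d\le10^4$ and $y>10^{10}$,
\begin{equation}\label{large}
\Big|\theta(y;d,a)-\frac y{\varphi(d)}\Big|\le\frac y{840\log y},\quad
\Big|\pi(y;d,a)-\frac{{\rm Li}(y)}{\varphi(d)}\Big|\le\frac y{840\log^2y},
\end{equation}
and the first bound also holds for $\psi(y;d,a)$. For $d\le1200$ and $y\ge50d^2$,
\begin{equation}\label{nice}
\frac y{\varphi(d)\log y}<\pi(y;d,a)<\frac y{\varphi(d)\log y}\Big(1+\frac5{2\log y}\Big).
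\end{equation}
Finally, by \cite{RR}, in the form used in the proof of \cite[Lemma 13]{Moree},
\begin{equation}\label{RR}
\Big|\psi(y;d,a)-\frac y{\varphi(d)}\Big|\le\sqrt y\qquad(d\le13,\ 224\le y\le10^{10}).
\end{equation}

Two simple lemmas serve to sum the error terms.

\begin{Lem}\label{monotone}
Let $c_n\ge0$ satisfy $\sum_{n\le z}c_n\le\kappa z$ for all $z>0$. If $T$ is non-decreasing and vanishes on $(0,1]$, then
$$\sum_nc_nT(y/n)\le\kappa y\int_1^\infty T(w)\frac{dw}{w^2}.$$
\end{Lem}
{\it Proof}. This is immediate if $T$ is the indicator function of a half-line. The general case follows by superposition. \qed

\medskip\noindent Put $U(y)=y/(420\log y)$ for $y>10^{10}$, and $U(y)=0$ otherwise.

\begin{Lem}\label{tail}
If $Q=P_{d,b}$ with $3\le d\le 6$, then $\sum_{n\in S_Q}U(x/n)\le x/210$.
\end{Lem}
{\it Proof}. Let $R$ be the set of primes outside $Q$. By (\ref{nice}) we have $U\le\pi_R/210$. The products $np$ with $n\in S_Q$ and $p\in R$ are distinct, so $\sum_{n\in S_Q}\pi_R(x/n)\le x$. \qed

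\section{Relating $E(x)$ to the primes}\label{identities}
For $R=P$ and $R=Q$ put
$$K_R(y)=\Delta(y)\log y+\sum_{m\le y}\Lambda_R(m)\Delta(y/m).$$

\begin{Lem}\label{interpolate}
For $0\le t\le1$ let $f_t$ be the multiplicative function with Dirichlet series $L_P^tL_Q^{1-t}$. Then $0\le f_t\le1$ and, for $x\ge1$,
$$E(x)\log x=\int_0^1\sum_{n\le x}f_t(n)\{tK_P(x/n)+(1-t)K_Q(x/n)\}\,dt.$$
In particular, $P\succeq Q$ if $K_P$ and $K_Q$ are non-negative.
\end{Lem}
{\it Proof}. Each Euler factor is $(1-p^{-s})^{-z}$ with $z\in\{0,t,1-t,1\}$. Its coefficients $z(z+1)\cdots(z+k-1)/k!$ are polynomials in $t$ with values in $[0,1]$. Differentiation with respect to $t$ multiplies $L_P^tL_Q^{1-t}$ by $\log L_P-\log L_Q$, and the coefficients of the latter series have summatory function $\Delta$. Hence
$$E(x)=\int_0^1\sum_{n\le x}f_t(n)\Delta(x/n)\,dt.$$
Now multiply by $\log x=\log(x/n)+\log n$, and use $f_t\log=f_t*(t\Lambda_P+(1-t)\Lambda_Q)$. \qed

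\begin{Lem}\label{recursion}
Suppose that $E\ge\sum_j1_{[u_j,v_j)}$ on $[1,X]$, where $1\le u_j<v_j\le X$. If $P\succeq Q$ fails, then for some $x>X$ we have
\begin{equation}\label{failure}
\int_1^XE(w)\frac{dw}w+\sum_j\Big\{\psi_P\Big(\frac x{u_j}\Big)-\psi_P\Big(\frac x{v_j}\Big)\Big\}+\sum_{n\in S_Q}\Psi\Big(\frac xn\Big)<0.
\end{equation}
\end{Lem}
{\it Proof}. We have $\sum_{n\le x,\,n\in S_P}\log n=\sum_m\Lambda_P(m)N_P(x/m)$. Subtracting the same identity for $Q$ and summing by parts gives
$$E(x)\log x=\int_1^xE(w)\frac{dw}w+\sum_m\Lambda_P(m)E(x/m)+\sum_{n\in S_Q}\Psi(x/n).$$
Let $x$ be the least integer with $E(x)<0$. Then $x>X$, and $E\ge\sum_j1_{[u_j,v_j)}$ holds throughout $[1,x)$. This yields (\ref{failure}). \qed

\section{Races that inherit a bias from the primes}\label{inherit}

\begin{Lem}\label{criterion}
Let $X\ge8$, $\epsilon>0$, and $u=\min P<v=\min Q\le X$. Suppose that $D\ge0$ on $[1,X]$, and that for $y>X$ and $R=P,Q$ we have
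$$\Delta(y)\ge-\frac{\epsilon y}{\log^2y},\qquad\theta_R(y/u)-\theta_R(y/v)\ge\frac{2.04\,\epsilon y}{\log X}.$$
Then $P\succeq Q$.
\end{Lem}
{\it Proof}. Put $T(y)=\epsilon y/\log^2y$ for $y>X$, and $T(y)=0$ otherwise. Then $T$ is non-decreasing and $\Delta\ge1_{[u,v)}-T$. Thus $K_R(y)\ge0$ for $y\le X$. For $y>X$, Lemma \ref{monotone} and (\ref{RS}) give
$$K_R(y)\ge-\frac{\epsilon y}{\log X}+\theta_R(y/u)-\theta_R(y/v)-\frac{1.04\,\epsilon y}{\log X}\ge0.$$
Now apply Lemma \ref{interpolate}. \qed

\begin{Lem}\label{twentyfour}
If $d\in\{8,12,24\}$ and $a\not\equiv1\pmod d$, then $P_{d,a}\succeq P_{d,1}$.
\end{Lem}
{\it Proof}. The computations of Bays and Hudson show that $D(y)\ge0$ for $y<588067889$ in all these cases; see \cite{BH} and \cite[\S3.4]{FK}. Take $X=10^8$ and $\epsilon=0.0101$. By (\ref{small}) and (\ref{large}), $|D(y)|\log^2y/y$ is at most $\epsilon$ for $y>X$, and at most $1/420$ for $y>10^{10}$. The difference $\Delta(y)-D(y)$ is non-negative for $y\le10^{16}$, and is always at least $-1.43\sqrt y$. So the first inequality of Lemma \ref{criterion} holds.

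For $d=8,12,24$ we have $u\le7,11,23$ and $v=17,13,73$, respectively. Hence $(1/u-1/v)/\varphi(d)>0.0034$. By (\ref{small}) and (\ref{large}) it follows that $\theta_R(y/u)-\theta_R(y/v)>0.003y$ for $y>X$. Since $2.04\epsilon/\log X<0.0012$, the second inequality holds too. \qed

\medskip\noindent{\it Proof of Theorem} \ref{transfer}. All constants in this proof are absolute and effective. We may assume $a\not\equiv b\pmod d$. Put $P=P_{d,a}$, $Q=P_{d,b}$ and $X=\exp(c\log^2d)$. By Linnik's theorem \cite[Chapter 18]{IK} we have $u,v\le d^L$ for some constant $L$. For large $c$ this gives $v\le\sqrt X$, and the hypothesis gives $u<v$.

Page's theorem \cite[Chapter 11]{MV} states that
$$\theta(y;d,a)=\frac1{\varphi(d)}\int_2^y(1-\chi(a)w^{\beta-1})\,dw+O(ye^{-c_1\sqrt{\log y}}),$$
and likewise for $\pi(y;d,a)$ with $dw/\log w$ in place of $dw$. The term with $\chi$ occurs only if there is an exceptional real character $\chi$ mod $d$. Its zero $\beta>1/2$ then satisfies $1-\beta\gg1/d$. Let $A$ be a large constant and $\eta=d^{-A}$. If $c$ is large in terms of $A$, these error terms and $|\Delta(y)-D(y)|$ are at most $\eta y/\log^2y$ for $y\ge\sqrt X$.

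The exceptional term contributes negatively to $D(y)$ only if $\chi(a)=1=-\chi(b)$, and its size is then $\asymp y^\beta/(\varphi(d)\log y)$. In that case $D(X)\ge0$ forces $X^{\beta-1}\log X\ll d\eta$. For large $A$ it follows that $(1-\beta)\log X\ge1$, so that $y^{\beta-1}\log y$ decreases for $y\ge X$. In every case, therefore, the first inequality of Lemma \ref{criterion} holds with some $\epsilon\ll d\eta$.

On the other hand, $1-w^{\beta-1}\gg1/d$ for $w\ge2$, and $1/u-1/v\ge d^{-2L}$. Hence, for $y>X$ and some $c_2>0$,
$$\theta_R(y/u)-\theta_R(y/v)\ge(c_2d^{-2L-2}-2\eta)y.$$
If $A$ is large enough, the second inequality of Lemma \ref{criterion} follows. \qed

\section{Races in which the primes change lead early}\label{early}
In this section $X=10^4$. Lemma \ref{recursion} requires lower bounds for the step functions $E$ and $\Psi$ on $[1,X]$. The bounds we list are finite statements, obtained by enumeration from a table of the primes up to $X$. As a check for the reader we record that in this range
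$$-4\le\pi(y;12,5)-\pi(y;12,7)\le7,$$
and that $\pi(y;5,a)-\pi(y;5,b)\ge-2$ for $a\in\{2,3\}$ and $b\in\{1,4\}$.

\begin{Lem}\label{wide}
We have {\rm (i)} $P_{3,2}\succeq P_{4,3}$, {\rm (ii)} $P_{4,3}\succeq P_{6,5}$, and {\rm (iii)} $P_{5,a}\succeq P_{5,b}$ for $a\in\{2,3\}$ and $b\in\{1,4\}$.
\end{Lem}
{\it Proof}. On $[1,X]$ we have $E\ge\sum_j1_{[u_j,v_j)}$ and $\Psi\ge-T$ with the following data. Here $T$ is a non-decreasing step function, initially $0$, and an entry $h\,(w)$ means that $T$ rises to the value $h$ at $w$.
{\small
$$\begin{array}{c|l|l}
&\text{intervals }[u_j,v_j)&T\\ \hline
\text{(i)}&[2,3),\ [4,X),\ [10,X),\ [16,X)&0.46\,(3),\ 6\,(49),\ 17\,(223),\ 41\,(1831)\\
\text{(ii)}&[3,5),\ [7,X),\ [19,X),\ [31,X)&0.52\,(5),\ 1.6\,(29),\ 10\,(293),\ 60\,(1000)\\
\text{(iii)}&[3,X),\ [13,X),\ [23,X)&0.21\,(11),\ 2\,(41),\ 60\,(1000)
\end{array}$$}

Let $x>X$, and let $\tau$ be the common density of $P$ and $Q$ in the primes. By (\ref{small}) and (\ref{large}) we have $|\theta_P(x/w)-\tau x/w|\le0.021x/\sqrt w$ for $1\le w\le X$. So the sum over $j$ in (\ref{failure}) is at least $Gx$, where
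$$G=\sum_j\Big\{\tau\Big(\frac1{u_j}-\frac1{v_j}\Big)-0.021\Big(\frac1{\sqrt{u_j}}+\frac1{\sqrt{v_j}}\Big)\Big\}.$$

For $y>X$, the bounds (\ref{RS})--(\ref{large}) give $\Psi(y)\ge-5.6\sqrt y-U(y)$. The elements of $S_Q$ are odd, and $\sum_{n\le z,\,2\nmid n}n^{-1/2}\le\sqrt z$. By Lemma \ref{tail}, the terms $n<x/X$ in (\ref{failure}) therefore contribute at least $-0.056x-x/210>-0.061x$.

The remaining terms have $n>1$. In the three cases the elements of $S_Q$ are $\pm1$ modulo $4$, $6$ and $10$. Thus $N_Q(z)-1\le\kappa z$ with $\kappa=1/2$, $1/3$ and $1/5$, respectively. By Lemma \ref{monotone} these terms contribute at least $-Hx$, where $H=\kappa\int_1^\infty T(w)w^{-2}dw$. We find
$$G>0.239,\ 0.141,\ 0.090\qquad\text{and}\qquad H<0.165,\ 0.074,\ 0.025,$$
respectively. Hence $G>H+0.061$ in each case, and (\ref{failure}) is impossible. \qed

\begin{Lem}\label{tight}
We have $P_{4,1}\succeq P_{3,1}$.
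\end{Lem}
{\it Proof}. Put $P=P_{4,1}$ and $Q=P_{3,1}$. The enumeration is shortened by the formula
$$E(w)=N_P(w/5)-N_Q(w/7)+D(w)+C_P(w)-C_Q(w),$$
where $C_P$ counts the composite elements of $S_P$ prime to $5$, and $C_Q$ those of $S_Q$ prime to $7$. At $w=1000,2000,\ldots,10000$ the values of $E$ are $11$, $20$, $31$, $40$, $46$, $58$, $65$, $74$, $84$, $89$. On $[1,X]$ one has $E\ge\sum_j1_{[u_j,v_j)}$ with the intervals
$$[5,7),\ [25,49),\ [53,79),\ [85,X),\ [173,X),\ [265,X),\ [289,X).$$
Moreover, $E(w)\ge w/150$ for $173\le w\le X$, so the integral in (\ref{failure}) exceeds $65$. On $[1,X]$ one also has $\Psi\ge-T$, where
\begin{align*}
T={}&0.34\cdot1_{[7,17)}+0.45\cdot1_{[19,25)}+1.14\cdot1_{[49,113)}+4.4\cdot1_{[79,89)}+5\cdot1_{[163,173)}\\
&+10.3\cdot1_{[211,257)}+8\cdot1_{[367,\infty)}+8\cdot1_{[751,\infty)}+24\cdot1_{[1831,\infty)}.
\end{align*}
Note that $T(w)\le\sqrt w$ and $\int_1^\infty T(w)w^{-2}dw<0.1098$. Now let $x>X$.

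{\it The sum over $j$.} We claim that for all $z>0$,
\begin{equation}\label{psiP}
0.4999z-1.61\sqrt z\le\psi_P(z)\le0.50456z.
\end{equation}
The upper bound is in \cite[Lemma 13]{Moree}. For the lower bound put $R=P_{4,3}$. Then
$$\psi_R(z)=\psi(z;4,3)+\psi_R(\sqrt z),\qquad\psi_P(z)=\psi(z;4,1)-\psi_R(\sqrt z).$$
For $z<224$, both $\psi_R(z)\le0.61z$ and the lower bound in (\ref{psiP}) hold by inspection. The first identity and (\ref{RR}) extend $\psi_R(z)\le0.61z$ inductively to $z\le10^{10}$. The second identity and (\ref{RR}) then give the lower bound in that range. For $z>10^{10}$ it follows from (\ref{large}).

For our seven intervals, $\sum1/u_j>0.28364$, $\sum1/v_j<0.17633$ and $\sum u_j^{-1/2}<1.09$. By (\ref{psiP}) the sum over $j$ in (\ref{failure}) is therefore at least $0.0528x-1.76\sqrt x$.

{\it The terms $n\ge x/X$.} These have $n\equiv1\pmod6$ and $n>1$. The number of such $n$ with $x/n\in[u,v)$ is at most $(x/u-x/v)/6+1$, and the $+1$ can be omitted if $v=\infty$. The weights of the bounded intervals in $T$ add up to less than $22$. So these terms contribute at least $-0.0183x-22$.

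{\it The terms $n<x/X$.} The primes $p\equiv1\pmod{12}$ cancel in $\Psi$. Separating odd and even powers of the others, we get
$$\Psi(y)=\psi(y;12,5)-\psi(y;12,7)+\Psi(\sqrt y).$$
Together with (\ref{RR}) and $T(w)\le\sqrt w$, this gives $\Psi(y)\ge-2.1\sqrt y$, first for $X<y\le10^8$ and then for $y\le10^{10}$. By (\ref{RS}) and (\ref{large}) we conclude that $\Psi(y)\ge-2.1\sqrt y-U(y)$ for all $y>X$. Now
$$\sum_{n\le z,\ n\equiv1\,({\rm mod}\,6)}n^{-1/2}\le\frac{2+\sqrt z}3\qquad(z\ge1).$$
So these terms contribute at least $-1.4\sqrt x-0.007x-\sum_{n\in S_Q}U(x/n)$.

Altogether, the left hand side of (\ref{failure}) is at least
$$0.0275x-3.16\sqrt x+43-\sum_{n\in S_Q}U(x/n).$$
The first three terms add up to $2$ at $x=X$, and their sum increases from there on. The last sum vanishes for $x\le10^{10}$, and is at most $x/210$ for larger $x$ by Lemma \ref{tail}. Hence (\ref{failure}) is impossible. \qed

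\section{Non-residues versus residues}\label{varying}
To prove Theorem \ref{density} we model the Legendre symbol by random signs. This is a standard device; for its use in other positivity problems see \cite{Kal,Kuch}. Call $(P,Q)$ {\it $A$-regular} if
$$|\psi_R(y)-y/2|\le Ay/\log^2(2y)\qquad(y\ge1,\ R=P,Q).$$
Partial summation then gives $\Delta(y)\ll_Ay/\log^3(2y)$. So $\delta_W=\int_1^W\Delta(w)w^{-2}dw$ tends to a limit $\delta$, and $\delta-\delta_W\ll_A\log^{-2}W$.

\begin{Lem}\label{regular}
Given $A,\eta>0$ there is an $X_0$ such that every $A$-regular pair with $\delta\ge\eta$ satisfies $E(x)>0$ for all $x\ge X_0$.
\end{Lem}
{\it Proof}. Fix a large integer $W$ and let $y\to\infty$. All estimates are uniform over $A$-regular pairs. The terms with $y/m<W$ in $K_R(y)$ add up to
$$\sum_{j<W}\Delta(j)\Big\{\psi_R\Big(\frac yj\Big)-\psi_R\Big(\frac y{j+1}\Big)\Big\}=\frac{\delta_Wy}2+o(y).$$
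The other $m$ contribute $O_A(y/\log^2W)$ by Lemma \ref{monotone}, and $\Delta(y)\log y=o(y)$. Hence $K_R(y)\ge\eta y/4$ for $y\ge y_0=y_0(A,\eta)$. For $y<y_0$ we have $|K_R(y)|\le B$, with $B$ depending only on $y_0$. Since $0\le f_t\le1$ and $f_t(p)\ge t$ for $p\in P$, Lemma \ref{interpolate} gives
$$E(x)\log x\ge\frac{\eta x}8\sum_{p\in P,\ p\le x/y_0}\frac1p-Bx.$$
By regularity the sum tends to infinity uniformly. \qed

\medskip\noindent{\it Proof of Theorem} \ref{density}. Attach to $d$ the pair $(P,Q)$ of prime non-residues and prime residues mod $d$. Consider also the random pair in which each prime is put into $P$ or $Q$ independently, with probability $1/2$ each. By quadratic reciprocity and the prime number theorem for progressions, an event depending on finitely many primes has the same density among the $d$ as it has probability. Let $\varrho_X$ be the probability that $E\ge0$ on $[1,X]$. It decreases to the probability $\varrho$ that $P\succeq Q$.

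{\it Regularity.} Put $V=\theta_P-\theta_Q$, and let ${\cal G}_Y$ be the event that $|V(y)|\le y/\log^2y$ for all $y\ge Y$. By the prime number theorem, ${\cal G}_Y$ implies $A$-regularity with $A=A(Y)$. We claim that the probability that ${\cal G}_Y$ fails tends to $0$ as $Y\to\infty$, and so does the upper density of the $d$ for which it fails.

In the model, $V(y)$ has mean square $O(y\log y)$. Between consecutive fourth powers it changes by $O(y^{3/4}\log y)$. Chebyshev's inequality at the points $y=k^4$ bounds the probability of failure by $O(\sum_{k\ge Y^{1/4}-1}k^{-4}\log^5k)$, as required.

Now average over the primes $d\le Z$. The Siegel--Walfisz theorem, applied to the characters $d\mapsto(pp'/d)$ with $p\ne p'$, gives the same mean square bound for $y\le2(\log Z)^{100}$. So the preceding argument covers $y\le(\log Z)^{100}$. By the zero density estimate \cite[Theorem 12.2]{Mont}, the $L$-functions of all primitive characters of conductor at most $Z$ have together $O(Z^{1/2})$ zeros with $\Re s\ge0.95$ and $|\Im s|\le Z$. For all but $O(Z^{1/2})$ primes $d\le Z$, the explicit formula \cite[Chapter 5]{IK} thus gives
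$$V(y)\ll(y^{0.95}+y/Z)\log^2(yZ).$$
As $Z\to\infty$ this is $o(y/\log^2y)$, uniformly for $(\log Z)^{100}\le y\le\exp(Z^{1/5})$. For larger $y$ we have $d\le\log^5y$, and the Siegel--Walfisz theorem gives the same conclusion. This proves the claim.

{\it Existence of the density.} The random pair is almost surely regular. Moving a prime $p$ from $Q$ to $P$ increases $\delta$ by $2\log(p/(p-1))$. Once all but the first $k$ primes are placed, the placements of these $k$ primes that give $\delta=0$ therefore form an antichain. Sperner's theorem shows, on letting $k\to\infty$, that $\delta=0$ has probability $0$.

Let $\epsilon>0$. Choose $Y$ so that ${\cal G}_Y$ fails with probability and upper density less than $\epsilon$. Choose $\eta>0$ so that $|\delta|\le3\eta$ has probability less than $\epsilon$. Choose $W$ so that $|\delta-\delta_W|\le\eta$ on ${\cal G}_Y$. Then $|\delta_W|\le2\eta$ has probability, and hence density, less than $2\epsilon$. Outside a set of $d$ of upper density at most $3\epsilon$, the pair is thus $A(Y)$-regular with $|\delta|\ge\eta$.

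For these $d$, Lemma \ref{regular} applied to $(P,Q)$ or $(Q,P)$ shows that $E$ has a constant non-zero sign on $[X_0,\infty)$. So for $X\ge X_0$ the relation $P\succeq Q$ is equivalent to $E\ge0$ on $[1,X]$. The upper and lower densities of the $d$ with $P\succeq Q$ therefore lie within $3\epsilon$ of $\varrho_X$. Letting $X\to\infty$ and then $\epsilon\to0$, we see that the density exists and equals $\varrho$.

{\it Positivity.} For a regular pair, $\sum_{p\in Q}1/p$ diverges. So we can make $\delta$ positive by moving finitely many primes from $Q$ to $P$. The new pair is still regular, and has $E(x)>0$ for all $x\ge X$, say. Take $X$ to be an integer exceeding the primes moved, and move all remaining primes up to $X$ into $P$ as well. This does not decrease $E$, and it makes $N_Q=1$ on $[1,X]$. Now $P\succeq Q$.

Hence there is an integer $X$ such that, with probability $\varrho'>0$, putting all primes up to $X$ into $P$ produces a pair with $P\succeq Q$. By independence, $\varrho\ge2^{-\pi(X)}\varrho'>0$. \qed

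\medskip\noindent Remark. The argument is symmetric in $P$ and $Q$. So the primes $d$ with $N^+(x;d)\ge N^-(x;d)$ for every $x$ also have density $\varrho$.

\section{The proof of Theorems \ref{main} and \ref{complete}}\label{final}
It remains to deal with opponents of density at most $1/4$.

\begin{Lem}\label{thin}
Let $\varphi(q)\ge4$, and let $r_1<r_2<\cdots$ be the elements of $P_{q,b}$. Let $P$ be $P_{3,2}$, $P_{4,3}$, $P_{4,1}$ or $P_{3,1}$ according as $r_1=2$, $r_1=3$, $r_1=5$ or $r_1\ge7$. Then $\pi_P(x)\ge\pi(x;q,b)$ for every $x$. In particular $P\succeq P_{q,b}$.
\end{Lem}
{\it Proof}. Let $p_1<p_2<\cdots$ be the elements of $P$. The odd $r_k$ lie in one class modulo $q'={\rm lcm}(2,q)\ge8$, and $r_2\ge7$ if $r_1=2$. Hence $p_1\le r_1$ and $p_2\le r_2$. For $k\ge2$ we have $r_{k+1}\ge r_k+8$ and $r_{k+2}\ge r_k+24$. The latter is clear if $q'\ge12$; if $q'=8$ or $10$, then one of any three consecutive terms of the progression is divisible by $3$. Thus $r_k\ge r_2+12k-28$ for $k\ge3$. By inspection, $p_k\le p_2+12k-28$ for $3\le k\le40$. Since $r_{40}>450$, the lemma holds for $x\le450$.

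For $x\ge450$ we have $\pi_P(x)>x/(2\log x)$, by inspection up to $800$ and by (\ref{nice}) beyond. So it suffices to show that $\pi(x;q,b)\le x/(2\log x)$.

For $450\le x\le7200$ this is trivial if $q>10^5$. Otherwise it follows from (\ref{small}) and ${\rm Li}(x)\le1.4x/\log x$, as $1.4/4+2.734/\sqrt{450}<1/2$.

Let $x>7200$. If $\varphi(q)=4$, then $q\le12$ and (\ref{nice}) applies. If $\varphi(q)\ge6$ and $x\ge q^3$, use the Brun--Titchmarsh inequality $\pi(x;q,b)\le2x/(\varphi(q)\log(x/q))$ of \cite{MV73}. If $x<q^3$, then $\pi(x;q,b)\le x^{2/3}+1\le x/(2\log x)$. \qed

\medskip\noindent{\it Proof of Theorem} \ref{main}. a) The first, second and fourth inequalities are given by Lemmas \ref{wide} and \ref{tight}, and $P_{3,1}=P_{6,1}$. For the third, put $R=P_{12,5}$. Then $P_{6,5}=R\cup P_{12,11}$ and $P_{4,1}=R\cup P_{12,1}$. So, by Lemma \ref{twentyfour},
$$N(x;6,5)-N(x;4,1)=\sum_{n\in S_R}\{N(x/n;12,11)-N(x/n;12,1)\}\ge0.$$

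b) Assume the inequality for $x\le11$. The four inequalities of part a) are strict at $x=2,3,11,5$, respectively. So if $\varphi(q)=2$, then $P_{q,b}$ cannot stand higher than $P_{d,a}$ in the chain, and we are done. If $\varphi(q)\ge4$, the assumption gives $\min P_{d,a}\le r_1$. By part a), $P_{d,a}\succeq P$ for the set $P$ of Lemma \ref{thin}, and hence $P_{d,a}\succeq P_{q,b}$. Finally, $N(x;4,1)\ge N(x;6,5)$ holds for $x<11$ and fails at $x=11$. \qed

\medskip\noindent{\it Proof of Theorem} \ref{complete}. The only square modulo a divisor of $24$ is $1$. So the first assertion follows from Theorem \ref{main}a, Lemma \ref{twentyfour} and Lemma \ref{wide}(iii).

Let $d=p^k\ge3$ with $d\notin\{3,4,5,8\}$. It suffices to find a prime $\ell$ that is a square mod $d$, and a non-square class $n$ containing no prime up to $\ell$. For then $N(\ell;d,n)=1<N(\ell;d,\ell)$.

If $p=2$, take $\ell=17$ and $n=15$. If $p\equiv\pm1\pmod8$, take $\ell=2$ and any non-square $n$. If $p\equiv\pm3\pmod8$, take $n=8$; since $d\ge9$, this class contains no prime below $d+8$. For $p=3$ take $\ell=7$, and for $p=5$ take $\ell=11$. For $p\ge11$, one of $(p\pm1)/4$ is an odd integer exceeding $1$. By quadratic reciprocity, any prime divisor $\ell$ of it is a square mod $p$, and hence mod $d$. \qed

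\end{document}
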